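\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Br}{\mathfrak{B}}
\newcommand{\Cr}{\mathfrak{C}}
\newcommand{\dec}{\mathfrak{a}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\BN}{\mathit{BN}}
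\newcommand{\tot}{\mathit{tot}}
\newcommand{\ftot}{\mathit{ftot}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\SSS}{Sarkar-Seed-Szab\'o}
\newcommand{\Szabo}{Szab\'o}

\title[Annular \SSS\ invariants and Bar-Natan homology]{The annular \SSS\ invariants and Bar-Natan homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\Z\oplus\Z\oplus\Z$-filtered \SSS\ complex of an annular link is isomorphic to its filtered Bar-Natan complex. Consequently, the Truong-Zhang invariants satisfy $s_{r,t}=(1-r)s_{0,t}$, and the generalized Rasmussen invariants of Sarkar, Seed and \Szabo\ all equal Rasmussen's invariant over $\F_2$. For braid closures, we extend the Truong-Zhang criterion for right-veeringness to the whole range of $t$, and we answer their question on positive stabilization in the negative.
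\end{abstract}
\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kh} has several deformations. Those of Lee \cite{Lee} and Bar-Natan \cite{BN} have very simple homology, and the quantum filtration on this homology defines Rasmussen's invariant $s$ \cite{Ras}. \Szabo's deformation \cite{Sz} adds differentials along the higher faces of the cube of resolutions, and is modeled on the spectral sequence of Ozsv\'ath and \Szabo\ \cite{OS}. Sarkar, Seed and \Szabo\ \cite{SSS} combined the Bar-Natan and \Szabo\ deformations into one complex $\CC_\tot$ over $\F_2[H,W]$. Setting $H=W=1$ gives a complex $\CC_\ftot$, filtered by both the homological grading $\gr_h$ and the quantum grading $\gr_q$.

A complex with several filtrations gives a family of invariants of Rasmussen's type. Three such families concern us:
\begin{itemize}
\item the concordance invariants $s^{\CU}$ of \cite{SSS}, defined from $\CC_\ftot$ and indexed by regions $\CU$ of the $(\gr_h,\gr_q)$-plane;
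\item the invariants $d_t$ of Grigsby, Licata and Wehrli \cite{GLW}, defined for links in a thickened annulus from Lee's complex and the annular grading $\gr_k$;
\item the annular invariants $s_{r,t}$ of Truong and Zhang \cite{TZ}, defined for $r,t\in[0,1]$ from the filtration of $\CC_\ftot$ by $r\,\gr_h+(1-r)(\gr_q-t\,\gr_k)$.
\end{itemize}
The main theorem of \cite{TZ} states that $s_{r,t}$ is an annular concordance invariant, that it is piecewise linear in each variable, that it obeys slope and cobordism bounds, and that $s_{0,0}=s_{\F_2}-1$ for knots. As far as we know, it has remained open whether the higher differentials of $\CC_\ftot$ ever affect $s_{r,t}$ or $s^\CU$. We show that they never do. Let $\CC_\BN$ be the filtered Bar-Natan complex over $\F_2$, and let $b_t$ be the analogue of $d_t$ for this complex (Definition \ref{def:bt}).

\begin{theorem}\label{thm:main}
Let $\D$ be a decorated diagram of an oriented annular link $(L,o)$.
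\begin{enumerate}
\item There is an isomorphism of complexes $\Phi\colon\CC_\BN(\D)\to\CC_\ftot(\D)$ such that $\Phi$ and $\Phi^{-1}$ are filtered with respect to each of $\gr_h$, $\gr_q$ and $\gr_q-\gr_k$.
\item For all $r,t\in[0,1]$,
\[ s_{r,t}(L,o)=(1-r)\,b_t(L,o). \]
\item If $L$ is a knot, then $s_{r,0}(L,o)=(1-r)(s_{\F_2}(L)-1)$ for all $r$, and $s_o^{\CU}(L)=s_{\F_2}(L)$ for every centered upright set $\CU$.
\item After extending scalars to $\F_2[H,W/H]$, the bigraded complex $\CC_\tot(\D)$ is isomorphic to the Bar-Natan complex $(\CC\otimes\F_2[H,W/H],\,d_1+Hh_1)$.
\end{enumerate}
\end{theorem}

Part (4) is false over $\F_2[H,W]$. Otherwise, setting $H=0$ would show that \Szabo's spectral sequence always collapses at Khovanov homology, and it does not \cite{Seed}.

We apply Theorem \ref{thm:main} to braid closures. The next criterion is proved for $t_0<\frac12$ in \cite[Theorem 1.3]{TZ}. Its analogue for $d_t$ is \cite[Theorem 4]{GLW}.

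\begin{theorem}\label{thm:rv}
Let $\beta\in\Br_n$ and $r<1$. If the right-hand slope of $t\mapsto s_{r,t}(\wh\beta)$ takes its maximal value $(1-r)n$ at some $t_0\in[0,1)$, then $\beta$ is right-veering.
\end{theorem}

Truong and Zhang ask \cite[Question 1.5]{TZ} whether every positive Markov stabilization $\beta^+$ of $\beta$ satisfies
\begin{equation}\label{eq:question}
s_{r,t}(\wh{\beta}^+)=s_{r,t}(\wh\beta)+(1-r)t\qquad\text{for all } r,t\in[0,1].
\end{equation}
This would make a normalization of $s_{r,t}$ a transverse invariant. For $\beta\in\Br_n$ of writhe $w$, define the \emph{excess}
\[ e_t(\beta)=s_{0,t}(\wh\beta)-w+(1-t)n. \]
It is nonnegative, and $e_0(\beta)=s_{\F_2}(\wh\beta)-1-\slk(\wh\beta)$ is the defect in the $s_{\F_2}$-Bennequin inequality. By Theorem \ref{thm:main}, equation \eqref{eq:question} says that $e_t(\beta^+)=e_t(\beta)$ for all $t$.

\begin{theorem}\label{thm:stab}
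For every $\beta\in\Br_n$ and $m\geq1$ there is a braid $\beta^{(m)}\in\Br_{mn}$, obtained from $\beta$ by conjugations and positive stabilizations, such that
\[ e_t(\beta^{(m)})\leq\max\{0,\ e_0(\beta)-2mt\}\qquad\text{for all } t\in[0,1]. \]
\end{theorem}

\begin{corollary}\label{cor:stab}
Equation \eqref{eq:question} holds for all positive stabilizations of all braids representing a given transverse link if and only if the $s_{\F_2}$-Bennequin inequality is sharp for that link.
\end{corollary}

For instance, \eqref{eq:question} fails for a $3$-braid whose closure is the unknot (Example \ref{ex:four}). The same method shows that $d_t$ does not give a transverse invariant either (Remark \ref{rmk:lee}). The closest earlier results we know are those of Hubbard and Saltz \cite{HS}, who found by computer that their related invariant $\kappa$ can change under positive stabilization, and of Martin \cite{Martin}, who showed that $d_t$ of a closed $3$-braid depends only on the writhe and on $s$.

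The proof of Theorem \ref{thm:main} is a combinatorial form of localization for an involution. We write $\CC_\ftot$ as the Tate complex of an involution on \Szabo's complex. We then replace the two labels on a circle by the four cells of a subdivided circle, on which the involution acts as a reflection. The two fixed points of the reflection become the two idempotents of Bar-Natan's algebra. The equivariant viewpoint is suggested by the introduction of \cite{SSS}, which relates $\CC_\tot$ conjecturally to the localization theorem of Seidel and Smith \cite{SS}. The only substantial input to our argument is a pair of identities from \cite{Sz}. In a different direction, Paul \cite{Paul} proved that the terms added in \cite{SSS} are uniquely determined by their formal properties.

\section{Background}

We work over $\F=\F_2$.

\subsection{Khovanov chains, gradings, and the annular filtration}

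Let $\D\subset S^2\setminus\{\mathbb O,\mathbb X\}$ be a diagram of an oriented annular link. Write $\Cr$ for its set of crossings and $\CE$ for its set of edges; a component without crossings counts as one edge. For $u\subset\Cr$, let $\D_u$ be the complete resolution with the $1$-smoothing exactly at $u$. A circle of $\D_u$ is \emph{nontrivial} if it separates $\mathbb O$ from $\mathbb X$. A \emph{$u$-labeling} is a function on $\CE$ that is constant along each circle of $\D_u$.

The Khovanov chain group $\CC$ has a basis of \emph{generators} $\bx=(u,\ell)$, where $\ell$ is a $u$-labeling with values in $\{0,1\}$. As in \cite{SSS}, each circle carries a copy of $\V=\langle1,x\rangle$, the label $0$ stands for $1\in\V$, and the label $1$ stands for $x$. If $\D$ has $n_\pm$ crossings of each sign, then
\[
\gr_h=|u|-n_-,\qquad \gr_q=|u|+n_+-2n_-+\sum_{z}(-1)^{\ell(z)},\qquad \gr_k=\sum_{z\text{ nontrivial}}(-1)^{\ell(z)},
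\]
where $z$ runs over the circles of $\D_u$.

\begin{definition}
For $\bx=(u,\ell)$ and $\by=(v,\ell')$, write $\bx\preceq\by$ if $u\subset v$, $\ell\leq\ell'$ on every edge, and neither $\gr_q$ nor $\gr_q-\gr_k$ decreases from $\bx$ to $\by$. A linear map is \emph{monotone} if it sends each generator $\bx$ to a sum of generators $\by\succeq\bx$.
\end{definition}

If $\bx\preceq\by$ and $u=v$, then $\bx=\by$. In particular $\preceq$ is a partial order.

A \emph{face} is a pair $u\subset v$, and its \emph{index} is $|v\setminus u|$. Its \emph{configuration} consists of the circles of $\D_u$, called starting circles, and one surgery arc for each crossing in $v\setminus u$. The circles of $\D_v$ are the ending circles. Circles that meet no arc are \emph{passive}, and the others are \emph{active}.

\subsection{The Bar-Natan complex}

Give $\V$ the ring structure $\F[x]/(x^2+x)$, with idempotents $x$ and $1+x$. A merge acts by multiplication, and a split sends each of these idempotents $y$ to $y\otimes y$. Let $F_{uv}$ be the composite of these maps along a face. The complex $\CC_\BN$ is $\CC$ with differential
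\[ \delta_\BN=\sum_{|v\setminus u|=1}F_{uv}=d_1+h_1. \]
Here $d_1$ is Khovanov's differential and $h_1$ raises $\gr_q$ by $2$. The differential is monotone (see Lemma \ref{lem:criterion}). Its part preserving both $\gr_q$ and $\gr_k$ computes annular Khovanov homology \cite{APS,Rob}.

Labelings by the two idempotents form a second basis of $\CC$. The map $F_{uv}$ preserves such a labeling if it is also a $v$-labeling, and kills it otherwise. Thus $\CC_\BN$ is a direct sum of complexes indexed by functions $\CE\to\{x,1+x\}$. Its homology has a basis of classes $[g(o)]$ indexed by orientations \cite{Turner}. The cycle $g(o)$ lies at the oriented resolution, and labels an edge by $x$ or $1+x$ according to the checkerboard color on its left. The substitution $x\mapsto1+x$ is an automorphism of $\CC_\BN$, filtered for $\gr_q$ and $\gr_q-\gr_k$, which exchanges $g(o)$ and $g(-o)$.

The filtration grading of a chain is the least grading of a generator in it. The filtration grading of a homology class is the largest filtration grading of a representative.

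\begin{definition}\label{def:bt}
For $t\in[0,1]$, let $b_t(L,o)$ be the filtration grading of $[g(o)]\in H_*(\CC_\BN)$ with respect to $\gr_q-t\,\gr_k$. Rasmussen's invariant over $\F_2$ is $s_{\F_2}(L,o)=b_0(L,o)+1$.
\end{definition}

\subsection{\Szabo's geometric spectral sequence}\label{sec:szabo}

A \emph{decoration} $\dec$ orients the surgery arc at each crossing. For $S\subset\Cr$, let $\dec+S$ be the result of reversing the arcs in $S$, and put $-\dec=\dec+\Cr$. \Szabo's differential $d=d_\dec=d_1+d_2+\cdots$ has $d_i$ supported on faces of index $i$. In each nonzero matrix entry the passive labels are unchanged, and the active part is connected and of one of five types; see \cite[\S4]{Sz} or \cite[Definition 2.6]{SSS}. We need only the following features of these types.
\begin{itemize}
\item In types A and C, all active starting and ending circles are labeled $0$.
\item In types B and D, all active starting and ending circles are labeled $1$. These configurations are built from directed cycles: in the directed graph with the starting circles as vertices and the arcs as edges, every arc lies on a directed cycle, possibly a loop.
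\item Each of the types A--D is preserved by reversing all the arcs.
\item In type E there is a \emph{central} starting circle, labeled $0$, which meets every arc. Each other active starting circle is a \emph{leaf}: it is labeled $1$ and is joined to the central circle by a single arc. Each remaining arc is a \emph{chord}, which cuts off from the central circle an ending circle labeled $0$. What is left is the central ending circle, which is labeled $1$ and contains the leaves.
\end{itemize}
A type E configuration contributes for exactly two orientations of its arcs, which are reverses of each other. We call the entry \emph{positive} or \emph{negative} accordingly. The arcs to the leaves all point away from the central circle in a positive entry, and towards it in a negative entry. The direction of each chord is fixed by the sign, through a rule prescribing on which side of the chord the central ending circle lies. A type E entry changes the labeling exactly on the nonempty set $U$ of edges common to the two central circles. One may delete leaves, or attach correctly directed leaves along $U$, without changing the type, the sign, or $U$, as long as some arc remains.

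For $c\in\Cr$, let $\eta_c$ be \Szabo's edge homotopy, the part of $h_1$ in the direction $c$. It merges two circles labeled $1$ into a circle labeled $1$, splits a circle labeled $0$ into two circles labeled $0$, and is otherwise zero. The $\eta_c$ commute and square to zero. \Szabo\ proves \cite[\S\S5--6]{Sz} that for every decorated diagram
\begin{equation}\label{eq:szabo}
d_\dec^2=0,\qquad d_{\dec+\{c\}}=d_\dec+\eta_cd_\dec+d_\dec\eta_c.
\end{equation}
Put $T_S=\prod_{c\in S}(1+\eta_c)$. Since $\eta_cd\eta_c=0$, it follows that
\begin{equation}\label{eq:conj}
T_S^2=1,\qquad d_\dec T_S=T_S\,d_{\dec+S}.
\end{equation}

\subsection{The \SSS\ perturbation}

The map $h_i$ of \cite[\S3]{SSS} counts configurations of index $i$ that are disjoint unions of trees and dual trees. A tree consists of merges, with all labels $1$. A dual tree consists of splits, with all labels $0$. Thus $h_i$ is the sum of the products of $i$ distinct maps $\eta_c$. The differential of $\CC_\tot=\CC\otimes\F[H,W]$ is $\sum_i W^{i-1}(d_i+Hh_i)$, where $H$ and $W$ have $(\gr_h,\gr_q)$-degrees $(0,-2)$ and $(-1,-2)$. Writing $T=T_\Cr$, the differential of $\CC_\ftot$ is therefore
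\begin{equation}\label{eq:tate}
\delta_\ftot=d+1+T.
\end{equation}

\section{Annular \SSS\ invariants}

The following form of Theorem \ref{thm:main}(1) is proved in Section \ref{sec:comparison}. In this section we derive its consequences.

\begin{theorem}\label{thm:comparison}
There is a monotone chain map $\Phi\colon\CC_\BN\to\CC_\ftot$ such that $\Phi-1$ strictly increases $\gr_h$.
\end{theorem}

The inverse $\sum_{j\geq0}(1-\Phi)^j$ is then monotone as well.

\subsection{Dependence on the homological filtration}

In \cite{TZ}, $s_{r,t}(L,o)$ is the filtration grading, with respect to
\[ \gr_{r,t}=r\,\gr_h+(1-r)(\gr_q-t\,\gr_k), \]
of the canonical class in $H_*(\CC_\ftot)$ given by $g(o)$. The chain $g(o)$ may need correction terms of higher homological degree to become a $\delta_\ftot$-cycle, so we first specify this class. A component without crossings contributes a tensor factor $\V$ to both complexes, and we give it the same label in both. We may therefore assume that every component passes through a crossing.

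Let $\CC^o\subset\CC$ be spanned by the generators with label $1$ on every edge that $g(o)$ labels by $x$. Note that $g(o)\in\CC^o$.

\begin{lemma}\label{lem:class}
The class $\Phi_*[g(o)]$ is the only nonzero class in $H_*(\CC_\ftot)$ with a representative in $\CC^o$.
\end{lemma}

\begin{proof}
Monotone maps preserve $\CC^o$, so it suffices to prove the corresponding statement in $\CC_\BN$. There $\CC^o$ is a sum of the summands indexed by functions $\CE\to\{x,1+x\}$. Its homology is spanned by those $[g(o')]$ that have label $x$ wherever $g(o)$ does. Along each component the labels of $g(o)$ alternate from edge to edge, and reversing the component exchanges them. Hence $o'=o$.
\end{proof}

We take this to be the canonical class. It is the class of $g(o)$ whenever that chain is a $\delta_\ftot$-cycle. For a knot, $H_*(\CC_\BN)$ lies in degree $0$, so it is the only class with leading term $g(o)$.

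Recall from \cite[\S6]{SSS} that a set $\CU\subset\Z\times(2\Z+1)$ is \emph{upright} if it is closed under increasing either coordinate. It is \emph{centered} if it contains $(0,1)$ but not $(0,-1)$. Write $\CU[n]=\CU+(0,n)$. For a knot, $s_o^\CU-2$ is the largest even $n$ such that the canonical class has a representative with $(\gr_h,\gr_q)$-support in $\CU[n]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:comparison}.

The grading $\gr_{r,t}$ is a nonnegative combination of $\gr_h$, $\gr_q$ and $\gr_q-\gr_k$. So $s_{r,t}$ is the $\gr_{r,t}$-filtration grading of $[g(o)]$ in $\CC_\BN$. This complex is graded by $\gr_h$, and $g(o)$ has degree $0$. The degree $0$ part of a representative is again a representative, with no smaller filtration grading. In degree $0$ we have $\gr_{r,t}=(1-r)(\gr_q-t\,\gr_k)$, which proves (2).

The first claim of (3) is the case $t=0$. For the second, $\Phi$ and $\Phi^{-1}$ preserve the span of the generators in $\CU[n]$. As before, we may then restrict to degree $0$ in $\CC_\BN$, where the condition becomes $\gr_q\geq n+1$. Hence $s_o^\CU=b_0+1=s_{\F_2}$. The same argument shows that the variants of $s^\CU_o$ defined by the other two nonzero classes do not depend on $\CU$.

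For (4), write $\Phi=\sum_{i,j\geq0}\phi_{i,j}$, with $\phi_{i,j}$ of $(\gr_h,\gr_q)$-degree $(i,2j)$. The map $\sum(W/H)^iH^j\phi_{i,j}$ is homogeneous and invertible. It intertwines the differentials when $H=W=1$. Since $H$ and $W/H$ have linearly independent bidegrees, it does so over $\F[H,W/H]$.
\end{proof}

\subsection{Applications to braids}

From now until the end of this section we work in $\CC_\BN$. Let $\beta\in\Br_n$ have writhe $w$, so that $\slk(\wh\beta)=w-n$. Let $g$ and $\bar g$ be the canonical cycles for the braid orientation and its reverse. Normalize the gradings by
\[ \bar q=\gr_q-(w-n)\in2\Z,\qquad \bar k=\tfrac12(\gr_k+n)\in\{0,\dots,n\}. \]
By Theorem \ref{thm:main}, $e_t(\beta)$ is the filtration grading of $[g]$ with respect to $\bar q-2t\bar k$. Every generator in $g$ has $\bar q=2\bar k\geq0$, and $\bar k\geq 0$ always. Hence
\begin{equation}\label{eq:bounds}
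0\leq e_t(\beta)\leq e_0(\beta).
\end{equation}
The only generator with $\bar k=0$ is Plamenevskaya's cycle $\psi$ \cite{Plam}, which labels every circle of the oriented resolution by $x$. It has $\bar q=0$.

Hubbard and Saltz \cite[\S4]{HS} show that if $\beta$ is not right-veering, or is written with some $\sigma_i^{-1}$ but no $\sigma_i$, then $\kappa(\beta)=2$. This means that $\psi=d_1\theta$ for a chain $\theta$ supported in $\bar k\leq1$. The next proof follows \cite[Theorem 4]{GLW}, using Akhmechet's alternating bases \cite{Akh}.

\begin{lemma}\label{lem:kappa}
If $\kappa(\beta)=2$, then $e_t(\beta)\geq2-2t$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
In each resolution, number the nontrivial circles outwards from $\mathbb X$. Let $\Lambda$ be the involution of $\CC$ that substitutes $1+x$ for $x$ on the even-numbered ones. Each component of $\Lambda-1$ raises $\gr_q$ and $\gr_k$ by the same positive amount. So $\Lambda$ is filtered for $\bar q-2t\bar k$, and $\Lambda\delta_\BN\Lambda=d_1+h'$, where $h'$ raises $\bar q$ by at least $2$. Also $\Lambda\psi$ is $g$ or $\bar g$, and these two have the same filtration grading in homology.

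We claim that $\Lambda\delta_\BN\Lambda$ does not increase $\gr_k$. In other words, $\delta_\BN$ does not increase $\gr_k$ if each nontrivial circle is given the basis $\{1,y\}$, where the idempotent $y$ alternates between $x$ and $1+x$. A saddle does not change the parity of the number assigned to a surviving nontrivial circle. There is nothing to check for a saddle involving only trivial circles. A saddle between a nontrivial circle and a pair consisting of a nontrivial and a trivial circle preserves the label $y$ on the nontrivial circle. The remaining saddles involve two adjacent nontrivial circles, with idempotents $y$ and $y'=1+y$. The merge kills $y\otimes y'$. The split has image spanned by $y\otimes(1+y')$ and $(1+y)\otimes y'$, in which $1\otimes1$ does not occur. This proves the claim.

Choose $\theta$ with $d_1\theta=\psi$, supported in $\bar q=0$ and $\bar k\leq1$. For the differential $d_1+h'$, the cycle $\psi$ is homologous to $h'\theta$, which is supported in $\bar q\geq2$ and $\bar k\leq1$.
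\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
On a small interval $[t_0,t_0+\varepsilon]$, the function $e_t(\beta)$ equals $\bar q(\bx)-2t\bar k(\bx)$ for a single generator $\bx$. The hypothesis says that its slope is zero. So $\bx=\psi$ and $e_{t_0}(\beta)=0<2-2t_0$. By Lemma \ref{lem:kappa}, $\kappa(\beta)\neq2$, and therefore $\beta$ is right-veering.
\end{proof}

\subsection{Behavior under positive stabilization}

Let $\beta\in\Br_n$ and $\xi=\sigma_{n-1}\cdots\sigma_1$. Define
\[ X_0=1,\qquad X_j=X_{j-1}\,\sigma_{n+j-1}\sigma_{n+j-2}\cdots\sigma_j,\qquad \beta_j=\beta\,\xi^{-j}X_j\in\Br_{n+j}. \]
The braid $X_j$ carries the first $n$ strands, as a block, across the other $j$. Hence
\[ X_{j-1}\sigma_{n+j-2}\cdots\sigma_j=\xi X_{j-1}. \]
The letter $\sigma_{n+j-1}$ occurs once in $\beta_j$, and this identity shows that deleting it gives $\beta_{j-1}$. So $\beta_j$ is obtained from $\beta_{j-1}$ by conjugations and a positive stabilization.

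Put $\beta^{(m)}=\beta_{(m-1)n}$. The braid $X_{(m-1)n}$ is the $n$-strand cable of $\sigma_1\cdots\sigma_{m-1}$. Thus the closure of $\beta^{(m)}$ is a satellite, whose companion is a closed $m$-braid.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that $\varepsilon=e_t(\beta^{(m)})$ is positive, and put $a=\varepsilon+2mt$. Since $e_0$ depends only on the link type and the self-linking number, it suffices to show that $e_0(\beta^{(m)})\geq a$.

Choose a positive word $\alpha\in\Br_n$ that contains every $\sigma_i$ and has the positive letters of $\beta$ as a subword. One passes from $\alpha^{(m)}$ to $\beta^{(m)}$ by deleting positive letters of $\alpha$ and inserting the negative letters of $\beta$. A deletion induces the projection onto the oriented smoothing of that crossing, and an insertion induces the inclusion of the oriented smoothing. Their composite is a chain map
\[ \pi\colon\CC_\BN(\alpha^{(m)})\to\CC_\BN(\beta^{(m)}), \]
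which preserves $\gr_h$, $\bar q$ and $\bar k$, and sends $g$ to $g$ and $\bar g$ to $\bar g$.

We claim that $\pi$ induces an isomorphism on annular Khovanov homology in gradings $\bar k<m$. At each step, the third term of the skein sequence belongs to the diagram in which one letter is replaced by a cap and a cup, with no shift in $\gr_k$. This link is a satellite of the same closed $m$-braid, and its pattern meets a meridian disk in $n-2$ points. So its wrapping number is at most $m(n-2)$. Its annular Khovanov homology therefore vanishes for $\gr_k<-m(n-2)$, which is the range $\bar k<m$.

In either complex, let $\CF_c$ be spanned by the generators with $\bar q\geq c$. Let $\CG$ be the sum of $\CF_a$ and the span of the generators with $\bar q-2t\bar k\geq\varepsilon$. These are subcomplexes, and $\CF_a\subset\CG\subset\CF_2$. The quotient $\CG/\CF_a$ is supported in $\bar k<m$. Filtering it by $2\gr_q-\gr_k$ leaves only the annular Khovanov differential. By the claim, $\pi$ induces an isomorphism on $H^*(\CG/\CF_a)$.

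Next we show that, for $\alpha^{(m)}$, the group $H^0(\CF_2/\CF_a)$ is spanned by $[g+\bar g]$. The cycle $g+\bar g$ lies in $\CF_2$ because $\psi$ cancels. We may assume $a>2$, as otherwise the group is zero. The Khovanov homology of the closure of $\alpha^{(m)}$ is that of $\wh\alpha$, with the same normalized grading $\bar q$. In homological degree $0$ it is the common kernel of the merges of adjacent circles in the oriented resolution of $\wh\alpha$. Let $\sum_I c_I\prod_{i\in I}x_i$ lie in this kernel. Then $c_I$ depends only on $|I|$, and vanishes if $I$ omits two consecutive indices. So this homology lies in $\bar q\in\{0,2\}$ and has rank at most one in each of these gradings. It follows that $\dim H^0(\CF_2/\CF_a)\leq1$ and $H^0(\CF_a)=0$. Since $[g+\bar g]$ is nonzero in $H^0(\CF_2)$, it is nonzero in $H^0(\CF_2/\CF_a)$, and so it spans.

Finally, by the definition of $\varepsilon$, the class $[g]$ for $\beta^{(m)}$ is represented by a degree $0$ cycle in $\CG$. The class of this cycle in $H^0(\CG/\CF_a)$ comes from $\alpha^{(m)}$. By the previous paragraph,
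\[ [g]=c\,[g+\bar g]\quad\text{in } H^0\big(\CC_\BN(\beta^{(m)})/\CF_a\big) \]
for some $c\in\F$. Hence $[g]$ or $[\bar g]$ has a representative in $\CF_a$. The two classes have the same filtration grading, so $e_0(\beta^{(m)})\geq a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
If $e_0=0$, then by \eqref{eq:bounds} every braid representative has $e_t=0$ for all $t$. If $e_0(\beta)>0$, then $e_t(\beta)>0$ for some $t>0$ by continuity. For large $m$ we have $e_t(\beta^{(m)})=0$, so \eqref{eq:question} fails at one of the stabilizations leading from $\beta$ to $\beta^{(m)}$.
\end{proof}

\begin{example}\label{ex:four}
Let $\beta=\sigma_2\sigma_1^{-3}\sigma_2\sigma_1\in\Br_3$ and $\beta^+=\beta\sigma_3$. Then $\beta$ is conjugate to $\sigma_1^{-1}\sigma_2$, and $\beta^+$ is conjugate to $(\sigma_1^{-1})^{(2)}=\sigma_1^{-3}\sigma_2\sigma_1\sigma_3\sigma_2$. Both close to the unknot, with $e_0=2$.

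Lemma \ref{lem:kappa} and the case $m=1$ of Theorem \ref{thm:stab} give $e_t(\beta)=2-2t$. The case $m=2$ gives $e_t(\beta^+)\leq\max\{0,2-4t\}$. Equality holds by \eqref{eq:bounds} and the bound $e_t(\beta^+)\geq e_t(\beta)-2t$ of \cite[Proposition 1.4]{TZ}. Thus
\[ s_{r,t}(\wh\beta)=(1-r)(t-1),\qquad s_{r,t}(\wh\beta^+)=(1-r)\max\{-1,\ 4t-3\}, \]
and \eqref{eq:question} fails whenever $r<1$ and $0<t<1$.

This example also settles two questions from \cite[\S3.4]{TZ}. First, having maximal slope on $[\frac12,1)$ is not preserved by positive destabilization. Second, the $4$-braid $\sigma_1^{-1}\sigma_2\sigma_3$ has $e_t=2-2t$, by the argument used for $\beta$. So $s_{r,t}$ is not determined by $s_{\F_2}$, the self-linking number and the number of strands.
\end{example}

\begin{remark}\label{rmk:lee}
Define $e_t^{\mathrm{Lee}}$ in the same way from $d_t$. The proof of Theorem \ref{thm:stab} applies to Lee's complex, with $g+\bar g$ replaced by the combination of the two Lee cycles in which $\psi$ cancels. Only the last step changes. It now shows that some nonzero combination of the two Lee classes is represented in $\CF_a$. Every such combination has quantum filtration grading $s\pm1$ \cite{Ras,BW}. Therefore
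\[ e_t^{\mathrm{Lee}}(\beta^{(m)})\leq\max\{0,\ e_0^{\mathrm{Lee}}(\beta)+2-2mt\}\qquad\text{for } t\in[0,1], \]
and Corollary \ref{cor:stab} holds for $d_t$ as well, with $s$ in place of $s_{\F_2}$.
\end{remark}

\section{The comparison isomorphism}\label{sec:comparison}

We prove Theorem \ref{thm:comparison} by constructing monotone chain maps
\[ \CC_\BN\xrightarrow{\ \Gamma\ }(\CC,\delta_\omega)\xleftarrow{\ \res\ }(\wt\CC,\wt\delta')\xrightarrow{\ P\ }\CC_\ftot \]
and a monotone section of $\res$.

\subsection{A lift of \Szabo's differential}

Let $\wt\CC$ have a basis of pairs $(u,\lambda)$, where $\lambda$ is a $u$-labeling with values in $\Z/4$. Each circle now carries the space $\wt\V=\langle\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3\rangle$. One may think of $\wt\V$ as the cellular cochains on a circle with vertices $0,2$ and edges $1,3$. Reduction mod $2$ gives a generator $(u,\bar\lambda)$ of $\CC$.

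A \emph{term} of $d$ or of $\eta_c$ is a nonzero matrix entry $\tau\colon(u,\ell)\to(v,\ell')$. We also allow type E terms of index zero. For each generator and each circle labeled $0$ there are two of these, one positive and one negative, and both change the label of that circle to $1$. Their set $U$ is the whole circle. They cancel each other, so $d$ is still the sum of its terms.

The \emph{shift} $\nu(\tau)\colon\CE\to\Z$ of a type E term is $\pm(\ell'-\ell)$, according to its sign. All other terms have shift $0$. Define
\[ \wt d(u,\lambda)=\sum_\tau\,(v,\lambda+\nu(\tau)), \]
where $\tau$ runs over the terms of $d$ starting at $(u,\bar\lambda)$ for which $\lambda+\nu(\tau)$ is a $v$-labeling. We say that these terms \emph{lift}. Define $\wt\eta_c$ in the same way. Explicitly:
\begin{itemize}
\item A term of type A--D, or a term of $\eta_c$, lifts exactly when $\lambda$ is constant on the active circles. It does not change $\lambda$.
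\item A type E term of sign $\pm$, with central starting circle labeled $j\in\{0,2\}$, lifts exactly when every leaf is labeled $j\pm1$. It changes the label on $U$ from $j$ to $j\pm1$.
\end{itemize}
The index zero part $\partial$ of $\wt d$ is the tensor product differential determined by $\partial\epsilon_0=\partial\epsilon_2=\epsilon_1+\epsilon_3$ and $\partial\epsilon_1=\partial\epsilon_3=0$.

\begin{lemma}\label{lem:lift}
The maps $\wt\eta_c$ commute and square to zero, and
\[ \wt d_\dec^{\,2}=0,\qquad \wt d_{\dec+\{c\}}=(1+\wt\eta_c)\,\wt d_\dec\,(1+\wt\eta_c). \]
\end{lemma}

\begin{proof}
Consider two consecutive terms, passing through the vertices $u\subset w\subset v$, with shifts $\nu_1$ and $\nu_2$. Suppose that $\lambda$ is a $u$-labeling and that $\mu=\lambda+\nu_1+\nu_2$ is a $v$-labeling. We claim that $\lambda+\nu_1$ is a $w$-labeling. This can be checked at each crossing. If $u$ and $w$ have the same smoothing there, then $\lambda$ and $\nu_1$ are both constant along its two strands. Otherwise $w$ and $v$ have the same smoothing there, and the same is true of $\mu$ and $\nu_2$.

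Consequently, the coefficient of $(v,\mu)$ in a product of two lifted maps applied to $(u,\lambda)$ counts the two-step paths of terms from $\bx=(u,\bar\lambda)$ to $\by=(v,\bar\mu)$ whose total shift $\nu$ is congruent to $\mu-\lambda$. Labels in $\{0,1\}$ never decrease. So $\nu$ takes values in $\{0,\pm1\}$ and is determined by $\mu-\lambda$, and its support $Y$ is the set of edges on which $\bx$ and $\by$ differ. The assertions about the $\wt\eta_c$ follow at once. Since $\wt\eta_c\wt d\,\wt\eta_c=0$, it remains to show that the identities \eqref{eq:szabo} hold separately for each total shift $\nu$.

Form a diagram $\D'$ by adding, on each edge $p\in Y$, a kink whose $0$-smoothing splits off a small circle. Direct its arc towards the small circle if $\nu(p)=1$, and away from it if $\nu(p)=-1$. Let $\bx'$ be $\bx$ with all kinks $0$-smoothed and all small circles labeled $1$. Let $\by'$ be $\by$ with all kinks $1$-smoothed.

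Consider a path from $\bx'$ to $\by'$ made of matrix entries of $d$ and of the maps $\eta_c$ with $c\in\Cr$. The step that surgers the kink on $p$ is not of type A or C, because the small circle is labeled $1$. It is not of type B or D, because the arc of the kink lies on no directed cycle. So it is of type E, with the small circle as a leaf. This step therefore has sign $\nu(p)$ and changes the label of $p$. Each edge of $Y$ changes its label exactly once, and no other edge of $\D$ does. Hence every type E step surgers exactly the kinks lying on its set $U$.

Erasing the kinks thus gives a path of terms from $\bx$ to $\by$ with total shift $\nu$. A step all of whose arcs are kinks becomes a term of index zero. This is a bijection, whose inverse attaches to each type E term the kinks on its set $U$ as extra leaves. The required identities are therefore the matrix entries from $\bx'$ to $\by'$ of \eqref{eq:szabo} for $\D'$.
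\end{proof}

Let $\iota(u,\lambda)=(u,-\lambda)$. Reversing all arcs preserves types A--D and changes the sign of each type E term. Hence $\iota\,\wt d_\dec\,\iota=\wt d_{-\dec}$. Put $\wt T_\Cr=\prod_{c}(1+\wt\eta_c)$. By Lemma \ref{lem:lift},
\begin{equation}\label{eq:reverse}
\wt T_\Cr\,\wt d\,\wt T_\Cr=\wt d_{-\dec}=\iota\,\wt d\,\iota.
\end{equation}
Since $\iota$ commutes with each $\wt\eta_c$, the map $\wt T=\iota\,\wt T_\Cr$ is an involution commuting with $\wt d$. In analogy with \eqref{eq:tate}, we obtain a differential
\[ \wt\delta=\wt d+1+\wt T. \]

\subsection{The map to the \SSS\ complex}

For a basis element $(u,\lambda)$, let $S(\lambda)$ be the set of crossings outside $u$ whose arc runs from a circle labeled $1$ to a circle labeled $3$. Define $P\colon\wt\CC\to\CC$ by
\[
P(u,\lambda)=\begin{cases}0&\text{if $\lambda$ takes the value $2$,}\\ T_{S(\lambda)}(u,\bar\lambda)&\text{otherwise.}\end{cases}
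\]

\begin{lemma}\label{lem:P}
We have $P\wt T=TP$ and $P\wt d=dP$. Hence $P\wt\delta=\delta_\ftot P$.
\end{lemma}

\begin{proof}
Fix $(u,\lambda)$, and write $\bx=(u,\bar\lambda)$ and $S=S(\lambda)$.

\emph{The involution.} If $\lambda$ takes the value $2$, both sides vanish. Otherwise, let $M$ be the set of crossings outside $u$ at which both strands have the same label. The maps $\eta_c$ can act on $\bx$ only at crossings where the two labels have the same parity. These crossings form the set $M\sqcup S\sqcup S(-\lambda)$. Therefore
\[ TP(u,\lambda)=T\,T_S\,\bx=T_{S(-\lambda)}T_M\,\bx=P\wt T(u,\lambda). \]

\emph{The differential, when $\lambda$ omits the value $2$.} By \eqref{eq:conj}, $dP(u,\lambda)=T_S\,d_{\dec+S}\,\bx$. We compare this with $P\wt d(u,\lambda)$, one type at a time.

Terms of type A or C involve only circles labeled $0$. They use no arc of $S$, they all lift, and they do not change $S$. So they contribute equally to both sides.

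In the decoration $\dec+S$, no arc runs from label $1$ to label $3$. In a term of type B or D every arc lies on a directed cycle, so such a term has no arc from $3$ to $1$ either. Being connected, it has constant label and uses no arc of $S$. These are exactly the terms of types B and D for $\dec$ that lift, and they do not change $S$. Again the contributions agree.

All arcs of a type E term meet a circle labeled $0$. So these terms are the same for $\dec$ and $\dec+S$. Given a positive term $\tau$, delete its leaves labeled $3$. The result is a positive term $\tau_0$, possibly of index zero, which lifts. Let $(v,\mu)$ be the output of this lift; it has label $1$ on $U$. Then $S(\mu)=S\sqcup S'$, where $S'$ consists of the arcs running from $U$ to circles labeled $3$. Thus
\[ P(v,\mu)=T_S\,T_{S'}(v,\bar\mu). \]
Now $T_{S'}(v,\bar\mu)$ is the sum over all sets of arcs in $S'$ that lead to distinct circles. This is the sum of the outputs of all terms $\tau$ that reduce to $\tau_0$. So the positive terms contribute equally to both sides. For negative terms the argument is the same: one deletes the leaves labeled $1$, the set $U$ receives the label $3$, and $S'$ consists of the arcs running into $U$ from circles labeled $1$.

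\emph{The differential, when $\lambda$ takes the value $2$.} We must show that $P\wt d(u,\lambda)=0$. A term can contribute only if it removes every label $2$. So there must be just one circle $z$ labeled $2$, and the term must be of type E, with central circle $z$ and no chords. Let $\by$ be $\bx$ with the label of $z$ changed to $1$. Let $S_1$ be the set of arcs from circles labeled $1$ to $z$, and $S_3$ the set of arcs from $z$ to circles labeled $3$.

The negative terms relabel $z$ by $1$ and take their leaves along $S_1$. Their outputs reduce mod $2$ to $T_{S_1}\by$, and each output $\mu$ has $S(\mu)=S\sqcup S_3$. So they contribute $T_{S\sqcup S_3}T_{S_1}\by$. Likewise the positive terms relabel $z$ by $3$ and contribute $T_{S\sqcup S_1}T_{S_3}\by$. The two contributions cancel.
\end{proof}

\subsection{The filtrations}

Write $\wt\V=\F\one\oplus J$, where
\[ \one=\epsilon_0+\epsilon_2,\qquad J=\langle\epsilon_1,\epsilon_2,\epsilon_3\rangle. \]
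For a generator $\bx=(u,\ell)$ of $\CC$, let $\wt\CC_\bx$ be the tensor product with a factor $\F\one$ for each circle labeled $0$ and a factor $J$ for each circle labeled $1$. Then $\wt\CC=\bigoplus_\bx\wt\CC_\bx$. This decomposition is not the one given by reduction mod $2$, since $\epsilon_2\in J$. We treat $\V$ in the same way, with $\one=1$ and $J=\F x$. A map between any two of these spaces is \emph{monotone} if it sends the summand of $\bx$ into the summands of generators $\by\succeq\bx$.

\begin{lemma}\label{lem:criterion}
Let $f$ be a map along a face. Suppose that $f$ is a tensor product of maps $f_R$, one for each connected component $R$ of the configuration, where each passive circle counts as a component. Suppose also that:
\begin{enumerate}[(a)]
\item for each edge $p$, the map $f$ preserves the condition that the factor of the circle through $p$ lies in $J$;
\item for each $R$, the element $f_R(\one\otimes\cdots\otimes\one)$ has no component in $J\otimes\cdots\otimes J$.
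\end{enumerate}
Then $f$ is monotone.
\end{lemma}

\begin{proof}
Condition (a) says that labels do not decrease. Changes of grading add over components, so fix a component $R$ with $i$ arcs, $a$ starting circles and $b$ ending circles. The surface traced out by the surgeries is connected, has Euler characteristic $-i$, and has $a+b$ boundary circles. Hence $i\geq a+b-2$.

By (b), $f_R$ increases the number of factors $J$ by at most $b-1$. So it changes $\gr_q$ by at least $i+b-a-2(b-1)\geq0$. If all the circles of $R$ are trivial, then $\gr_k$ does not change. Otherwise at least two of the $a+b$ circles are nontrivial, because surgery preserves the parity of the number of nontrivial circles. Nontrivial circles do not contribute to $\gr_q-\gr_k$, and each trivial circle contributes $\pm1$. So $\gr_q-\gr_k$ changes by at least $i-(a+b-2)\geq0$.
\end{proof}

The lemma applies to the Bar-Natan merge and split, so every $F_{uv}$ is monotone. None of the maps $\wt d$, $\wt\eta_c$, $\iota$ turns a nonzero label into $0$, so they all satisfy (a). A merge $\wt\eta_c$ kills $\one\otimes\one$, and a split sends $\one$ to
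\[ \epsilon_0\otimes\epsilon_0+\epsilon_2\otimes\epsilon_2=\one\otimes\one+\one\otimes\epsilon_2+\epsilon_2\otimes\one. \]
Also $\iota\one=\one$. Hence $\wt T$ is monotone.

Along any face, $P$ is a tensor product over components, and it satisfies (a). On a passive circle it is the map
\[ P_0\colon\wt\V\to\V,\qquad \epsilon_0\mapsto1,\quad\epsilon_2\mapsto0,\quad\epsilon_1,\epsilon_3\mapsto x, \]
which sends $\one$ to $1$. On an active component it vanishes unless all labels are odd. Hence $P$ is monotone.

The map $\wt d$ does not satisfy (b), and we correct this by a conjugation. Let $\wt\eta_c^{(2)}$ be the part of $\wt\eta_c$ that splits a circle labeled $2$, and put
\[ Q=\prod_c\big(1+\wt\eta_c^{(2)}\big),\qquad \wt d'=Q\,\wt d\,Q,\qquad\wt\delta'=Q\,\wt\delta\,Q. \]
Then $Q^2=1$, $Q$ commutes with $\wt T$, and $PQ=P$. So $\wt\delta'=\wt d'+1+\wt T$ and $P\wt\delta'=\delta_\ftot P$. Let $\rho$ be the map $\lambda\mapsto2-\lambda$ on labelings. It exchanges $\epsilon_0$ and $\epsilon_2$, and fixes $\epsilon_1$ and $\epsilon_3$.

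\begin{lemma}\label{lem:dprime}
The index zero part of $\wt d'$ is $\partial$. Along a face of positive index, $\wt d'$ vanishes unless the active part is connected. In that case it is the identity on the passive circles, tensored with a map $f'$ on the active circles. Let $f$ be the corresponding map for $\wt d$, and let $\underline0$ and $\underline2$ be the constant labelings of the active starting circles. Then
\[ f'(\underline0)=f(\underline0),\qquad f'(\underline2)=\rho f(\underline0), \]
and $f'$ kills every other labeling with values in $\{0,2\}$.
\end{lemma}

\begin{proof}
Along any face, $Q$ is a tensor product over components, and each term of $\wt d$ acts on a single component. On every other component the two factors $Q$ compose to $Q^2=1$. This gives the identity on a passive circle and zero on a component containing an arc. The first three assertions follow.

Now start with a labeling with values in $\{0,2\}$ on a connected active part. No odd label is present before $\wt d$ is applied, so a type E term has no leaves. Thus every arc, whether used by $Q$ or by $\wt d$, joins two strands with the same initial label. By connectedness, only $\underline0$ and $\underline2$ can have nonzero image.

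Starting from $\underline0$, the label $2$ never appears, so $f'(\underline0)=f(\underline0)$. Starting from $\underline2$, all circles are labeled $2$ throughout, except for at most one circle with an odd label. A merge $\wt\eta_c$ needs two circles with odd labels, so $Q$ acts here just as $\wt T_\Cr$ does. By \eqref{eq:reverse}, $f'(\underline2)=\iota f\iota(\underline2)=\iota f(\underline2)$. Finally, $f$ commutes with adding $2$ to every label. Hence $\iota f(\underline2)=\rho f(\underline0)$.
\end{proof}

\begin{corollary}
The differential $\wt\delta'$ is monotone.
\end{corollary}

\begin{proof}
The element $\one\otimes\cdots\otimes\one$ is the sum of all labelings with values in $\{0,2\}$. So $f'$ sends it to $(1+\rho)f(\underline0)$. Since $\rho$ acts as the identity on $\wt\V/\F\one$, this element has no component in $J\otimes\cdots\otimes J$. Also $\partial\one=0$. By Lemma \ref{lem:criterion}, $\wt d'$ is monotone, and we have already seen that $\wt T$ is.
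\end{proof}

\subsection{Restriction to the fixed points}

Let $K\subset\wt\CC$ be spanned by the labelings that take an odd value somewhere. It is a subcomplex for $\wt\delta'$. It is also the kernel of the map $\res\colon\wt\CC\to\CC$ defined on each circle by
\[ \epsilon_0\mapsto1+x,\qquad\epsilon_2\mapsto x,\qquad\epsilon_1,\epsilon_3\mapsto0. \]
This map sends $\wt\CC_\bx$ onto $\F\bx$. Let $\delta_\omega$ be the differential that $\wt\delta'$ induces on $\CC$. Let $\omega(u,v)\in\F$ be the coefficient of $(v,0)$ in $\delta_\ftot(u,0)$, where $0$ is the zero labeling.

\begin{lemma}\label{lem:scalar}
We have $\delta_\omega=\sum_{u\subset v}\omega(u,v)F_{uv}$. Moreover, there is a monotone chain map $\Gamma\colon\CC_\BN\to(\CC,\delta_\omega)$ such that $\Gamma-1$ strictly increases $\gr_h$.
\end{lemma}

\begin{proof}
On $\wt\CC/K$ the map $\iota$ is the identity, and Lemma \ref{lem:dprime} shows that $\wt d'$ agrees with $\wt d$. So the induced differential consists of the lifts of the terms of types A and C and of the unions of dual trees. These terms have shift zero. Thus $(u,\lambda)$ is sent to $\sum_v\omega(u,v)\,(v,\lambda)$, summed over those $v$ for which $\lambda$ is a $v$-labeling. Under $\res$ these labelings become the idempotent basis, which proves the formula.

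Let $\mathcal I$ be the incidence algebra of the poset of subsets of $\Cr$, graded by index. The assignment $\gamma\mapsto\sum\gamma(u,v)F_{uv}$ is an algebra homomorphism from $\mathcal I$ to the monotone endomorphisms of $\CC$. The element $\omega\in\mathcal I$ is the differential on the quotient of $\CC_\ftot$ by the generators with a nonzero label, so $\omega^2=0$. Its index zero part vanishes. Its index one part $\omega_1$ is the sum of all edges of the cube, and maps to $\delta_\BN$.

The commutator with $\omega_1$ makes $\mathcal I$ into the cellular cochain complex of $[0,1]^\Cr$, which is exact in positive degrees. Suppose that $\omega-\omega_1$ has lowest part $\omega_i$, of index $i\geq2$. Then $\omega^2=0$ gives $[\omega_1,\omega_i]=0$. So $\omega_i=[\omega_1,\gamma]$ for some $\gamma$ of index $i-1$, and conjugation by $1+\gamma$ removes $\omega_i$. After finitely many steps we find a unit of $\mathcal I$, with index zero part $1$, that conjugates $\omega_1$ to $\omega$. Let $\Gamma$ be its image.
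\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The index zero part of $\wt\delta'$ is $\delta_0=\partial+1+\iota$, which preserves each $\wt\CC_\bx$. Grade $\wt\CC_\bx$ by the number of odd labels. Then $\partial$ has degree $1$ and $1+\iota$ has degree $0$. We claim that both maps
\[ \res,\ P_0\colon(\wt\CC_\bx,\delta_0)\longrightarrow(\F\bx,0) \]
are quasi-isomorphisms, where $P_0$ now denotes the index zero part of $P$. Both are surjective chain maps, so we show that their kernels are acyclic.

The kernel of $\res$ is $K_\bx=K\cap\wt\CC_\bx$. It has a basis of tensors in $\one,\epsilon_1,\epsilon_2,\epsilon_3$ with at least one odd factor, and $\iota$ permutes this basis freely. So $1+\iota$ is acyclic on $K_\bx$. Filtering by degree shows that $\delta_0$ is acyclic too.

The kernel of $P_0$ is acyclic for $\partial$, by the K\"unneth formula, because $P_0\colon(J,\partial)\to\F x$ is a quasi-isomorphism. Let $\chi$ be a contraction of degree $-1$ for $\partial$. Then $[\delta_0,\chi]=1+[\iota,\chi]$ is invertible, since $[\iota,\chi]$ lowers degree. So this kernel is acyclic for $\delta_0$, and the claim follows.

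Choose a contraction $\zeta$ of $(K,\delta_0)$ that preserves each $K_\bx$. Then $N=[\wt\delta',\zeta]$ is a monotone chain map on $K$, and $N-1$ strictly increases $\gr_h$. Hence $\zeta'=\zeta N^{-1}$ is a monotone contraction of $(K,\wt\delta')$. Let $\Sigma_0\colon\CC\to\wt\CC$ be the linear section of $\res$ given on each circle by $1\mapsto\one$ and $x\mapsto\epsilon_2$. The map $Z=\wt\delta'\Sigma_0+\Sigma_0\delta_\omega$ is monotone, takes values in $K$, and satisfies $\wt\delta'Z=Z\delta_\omega$. Therefore
\[ \Sigma=\Sigma_0+\zeta'Z\colon(\CC,\delta_\omega)\to(\wt\CC,\wt\delta') \]
is a monotone chain map, and it is a section of $\res$.

Put $\Phi=P\,\Sigma\,\Gamma$. This is a monotone chain map from $\CC_\BN$ to $\CC_\ftot$. The index zero part of $\Sigma$ sends $\bx$ to a $\delta_0$-cycle in $\wt\CC_\bx$ that restricts to $\bx$. By the claim, this cycle generates the homology of $\wt\CC_\bx$, and $P_0$ sends it to $\bx$. Hence $\Phi-1$ strictly increases $\gr_h$.
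\end{proof}

\end{document}
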